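\documentclass[a4paper,12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Covariances control the zeros and the limit laws\\ of Lee--Yang variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sums of dependent random variables whose joint generating function has the Lee--Yang property. The reciprocals of the zeros are shown to satisfy the inequalities of Gershgorin, Schur and Hoffman--Wielandt, as if they were the eigenvalues of a Hermitian matrix with entries of modulus $\sqrt{\Cov(X_i,X_j)}$. The two-point function alone therefore gives an explicit zero-free region and a Berry--Esseen bound, with no Hamiltonian, Markov property or correlation inequality. For a stationary Lee--Yang field with covariance $G$, slow variation of the partial sums of $G$ gives the central limit theorem. Summability of $G$ gives a limiting distribution of zeros, and summability of $\sqrt G$ gives analyticity of the pressure. The decay exponents required for normality and for analyticity are optimal in dimension one. We apply the results to Ising, $O(N)$ and quantum Heisenberg models, and to polynomials with only real roots.
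\end{abstract}

\section{Introduction}

Limit theorems derived from the zeros of a generating function are useful to the extent that the zeros can be located. When all roots are real, little is needed: the coefficients are asymptotically normal once the variance is large \citep{harper}. When all roots lie on the unit circle, the variance no longer decides. \citet{hz} showed that normality is then equivalent to the convergence of the fourth normalized moment to $3$, and that every limit law is an infinite product built from the roots closest to $1$; see also \citet{newman75}. Their examples have explicit generating functions. For interacting systems, which are the best known source of unit roots \citep{ly}, neither the roots nor the fourth moment can usually be computed. What one can hope to estimate is the two-point function. We show here that it controls the roots.

Call a bounded random vector $X=(X_1,\dots,X_m)$ a \emph{Lee--Yang vector} if $X$ and $-X$ have the same law and
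\[
    \E\bigl(e^{h_1X_1+\dots+h_mX_m}\bigr)\ne0
    \qquad(\Re h_1>0,\dots,\Re h_m>0).
\]
By Hurwitz's theorem the property passes to subvectors, to vectors of nonnegative linear combinations, and to uniformly bounded weak limits. \emph{We always write} $S=X_1+\dots+X_m$ \emph{and} $\sigma^2=\E(S^2)$, and we assume $\sigma>0$ when dividing by it. If the $X_j$ take the values $\pm1$, the probability generating function of $(S+m)/2$ has only unit roots. Conversely, every such generating function comes from an exchangeable Lee--Yang vector, by the Grace--Walsh--Szeg\H{o} theorem. In general, Hadamard's theorem gives
\begin{equation}\label{prod}
    \E(e^{sS})=\prod_{k\ge1}(1+\lambda_k^2s^2),
    \qquad \lambda_1\ge\lambda_2\ge\dots\ge0,
    \qquad \sum_{k\ge1}\lambda_k^2=\frac{\sigma^2}2 .
\end{equation}
The first zeros are thus $\pm i/\lambda_1$. The numbers $2\lambda_k^2/\sigma^2$ correspond to the parameters $q_k$ of \citet{hz}. We write $\lambda_k(S)$ when the variable has to be specified.

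There is a well developed theory leading from a zero-free region to probabilistic conclusions: normal approximation \citep{lprs,ms} and decay of correlations \citep{pl}. The results we know in the opposite direction rest on the local structure of a Gibbs measure. Some assume mixing under all boundary conditions or pinnings \citep{ds,shaoshi}. Others use tools particular to one model. For the Ising model, analyticity of the pressure throughout the high-temperature phase was proved by \citet{ott}, by a cluster expansion. In the plane, \citet{bcs} compare the first zero with the mass gap by a block expansion.

Our first theorem uses only the covariances of one measure. These are nonnegative, as will be seen in the proof. Put
\[
    K:=\Bigl(\sqrt{\Cov(X_i,X_j)}\Bigr)_{1\le i,j\le m},
    \qquad R:=\|K\|\le\max_i\sum_j\sqrt{\Cov(X_i,X_j)},
\]
where $\|\cdot\|$ is the Euclidean operator norm.

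\begin{thm}\label{main}
Let $X$ be a Lee--Yang vector.
\begin{description}
\item[--] (Zero-free region) We have
\begin{equation}\label{gap}
    \lambda_1\le R .
\end{equation}
Moreover, $\E(e^{h\cdot X})\ne0$ for all complex $h$ with $\max_j|h_j|<1/(4R)$.
\item[--] (Unit roots) Suppose that the $X_j$ take the values $\pm1$, and let $R_0$ be the norm of $K$ with its diagonal replaced by zero. Then every root $e^{i\phi}$ of $\E(z^{(S+m)/2})$ satisfies
\begin{equation}\label{cot}
    |\cot(\phi/2)|\le R_0 .
\end{equation}
\item[--] (Normal approximation) If $\mathcal N$ is standard normal, then
\begin{equation}\label{be}
    0\le3-\E(S/\sigma)^4\le\frac{6R^2}{\sigma^2},\qquad
    \sup_x\bigl|\mathbb P(S/\sigma\le x)-\mathbb P(\mathcal N\le x)\bigr|
    \le\frac{5R}{\sigma}.
\end{equation}
\end{description}
\end{thm}

Note that $\sigma$ is the Hilbert--Schmidt norm of $K$. So \emph{$S$ is asymptotically normal whenever no eigenvalue of $K$ carries a positive fraction of that norm}. If $R$ stays bounded, divergence of the variance suffices and the error is $O(1/\sigma)$, just as for real roots.

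For two spins with correlation $c$ we have $\E(e^{itS})=\cos^2t-c\sin^2t$, and \eqref{cot} is an equality. For the infinite Ising chain, \eqref{cot} is exact within a factor $2$ at every temperature. For the planar Ising model it gives the exponent $15/8$ predicted by scaling; see Section~\ref{sec-models}.

The second theorem concerns all the zeros. It compares $S$ with a sum of independent copies of the $X_j$.

\begin{thm}\label{major}
Let $X$ be a Lee--Yang vector, let $\lambda_k=\lambda_k(S)$, and let $\mu_1\ge\mu_2\ge\cdots$ be the decreasing rearrangement of all the numbers $\lambda_k(X_j)$, $k\ge1$, $1\le j\le m$. Then
\begin{equation}\label{schur}
    \sum_{k\le r}\lambda_k\ge\sum_{k\le r}\mu_k\qquad(r\ge1),
\end{equation}
and
\begin{equation}\label{hw}
    \sum_{k\ge1}(\lambda_k-\mu_k)^2\le\sum_{i<j}\Cov(X_i,X_j).
\end{equation}
\end{thm}

Together the two theorems give a thermodynamic theory that needs no interaction. Let $(X_x)_{x\in\mathbb Z^d}$ be a stationary field, not identically zero, whose finite subfamilies are Lee--Yang vectors. Write $G(x)=\Cov(X_0,X_x)$. Let $S_L$ be the sum over $\{1,\dots,L\}^d$ and $\sigma_L^2$ its variance. We use $|x|$ for the maximum norm.

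\begin{thm}\label{fields}
For every such field the following hold.
\begin{description}
\item[--] (Asymptotic normality) If $U(L):=\sum_{|x|\le L}G(x)$ is slowly varying, then $S_L/\sigma_L$ converges in distribution to $\mathcal N$.
\item[--] (Limiting zeros) If $\chi:=\sum_xG(x)<\infty$, then $L^{-d}\sum_k\delta_{\lambda_k(S_L)}$ converges vaguely on $(0,\infty)$ to a measure $\nu$, and
\begin{equation}\label{pressure}
    p(s):=\lim_{L\to\infty}L^{-d}\log\E(e^{sS_L})
    =\int\log(1+s^2u^2)\,d\nu(u)\qquad(s\in\mathbb R).
\end{equation}
The averages $S_L/L^d$ satisfy the large deviation principle with speed $L^d$ and rate function the Legendre transform of $p$. Furthermore $\lambda_1(S_L)\to\lambda_*:=\sup\operatorname{supp}\nu$. The function $p$ is analytic at $0$ if and only if $\lambda_*<\infty$, and its radius of convergence is then $1/\lambda_*$.
\item[--] (Analyticity) If $\sum_x\sqrt{G(x)}<\infty$, then
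\begin{equation}\label{edge}
    \lambda_*\le\sum_x\sqrt{G(x)}.
\end{equation}
\end{description}
\end{thm}

For positively associated fields, \citet{newman80} proved the central limit theorem when $\chi<\infty$ and conjectured it under slow variation. The conjecture is false \citep{herrndorf}, so the first part has no counterpart under association alone. The identification of the limit of the first zeros with the radius of analyticity was proved for the Ising model with free boundary conditions by \citet{jn}.

If $G(x)\asymp(1+|x|)^{-\alpha}$, we obtain normality for $\alpha\ge d$ and analyticity for $\alpha>2d$. For $d=1$ we show that normality can fail at every $\alpha<1$, and that zeros can approach the origin at every $\alpha<2$. For an individual model, however, $R/\sigma\to0$ is only a sufficient condition. We also do not address the problem, posed by \citet{hz}, of describing all sequences $(q_k)$ that can occur.

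Theorem~\ref{main} is proved in Section~\ref{sec-first} and Theorem~\ref{major} in Section~\ref{sec-major}. Stationary fields are treated in Section~\ref{sec-fields} and specific models in Section~\ref{sec-models}. An approximation lemma of a classical kind is proved in the Appendix.

\section{Third derivatives and the first zero}\label{sec-first}

Let $\HH$ be the open upper half-plane. A polynomial in $m$ variables is \emph{stable} if it has no zero in $\HH^m$, and \emph{real stable} if its coefficients are also real. By Hurwitz's theorem, giving real values to some variables of a stable polynomial leaves it stable or makes it identically zero.

\subsection{From random vectors to polynomials}

\begin{lem}\label{jensen}
If $X$ is a Lee--Yang vector, then the polynomials
\[
    f_n(z):=\E\prod_{1\le j\le m}\Bigl(1+\frac{iz_jX_j}n\Bigr)^n\qquad(n\ge1)
\]
are real stable and converge locally uniformly to $\E(e^{iz\cdot X})$.
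\end{lem}

See the Appendix for the proof. We have $f_n(0)=1$, $\nabla f_n(0)=0$ and
\begin{equation}\label{hess}
    -\partial_j\partial_k\log f_n(0)
    =\Bigl(1-\frac{\delta_{jk}}n\Bigr)\Cov(X_j,X_k).
\end{equation}

\subsection{A bound for the third logarithmic derivative}

\begin{lem}\label{third}
Let $f$ be real stable. At a real point where $f\ne0$, put $c_{ij}:=-\partial_i\partial_j\log|f|$. Then for all $i,j,k$, distinct or not, $c_{ij}\ge0$ and
\begin{equation}\label{tri}
    \bigl|\partial_i\partial_j\partial_k\log|f|\bigr|
    \le2\sqrt{c_{ij}\,c_{jk}\,c_{ki}} .
\end{equation}
\end{lem}

\begin{proof}
If $g$ is stable, then $\Im(\partial_ig/g)\le0$ when all variables lie in $\HH$, as one sees by factoring $g$ in its $i$-th variable. Since $\Im(-1/w)>0$ for $w\in\HH$, the polynomial $g+w\,\partial_ig$ is stable in the old variables together with $w$.

Denote $\partial_i,\partial_j,\partial_k$ by $D_1,D_2,D_3$. Apply the observation three times and evaluate at the given real point $x$. It follows that
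\[
    q(w):=\frac{(1+w_1D_1)(1+w_2D_2)(1+w_3D_3)f(x)}{f(x)}
\]
is stable. Put $b_r=D_r\log|f|$, $\gamma_{rs}=-D_rD_s\log|f|$ and $\tau=D_1D_2D_3\log|f|$, all at $x$. Then
\[
    \frac{D_rD_sf}f=b_rb_s-\gamma_{rs},\qquad
    \frac{D_1D_2D_3f}f=b_1b_2b_3-b_1\gamma_{23}-b_2\gamma_{13}-b_3\gamma_{12}+\tau .
\]
With $v_r=w_r/(1+b_rw_r)$ this gives
\[
    \frac{q(w)}{\prod_r(1+b_rw_r)}
    =1-\gamma_{12}v_1v_2-\gamma_{13}v_1v_3-\gamma_{23}v_2v_3+\tau v_1v_2v_3 .
\]
Each map $w_r\mapsto v_r$ is an automorphism of $\HH$, so the right side is stable in $v$. It remains stable when $v_3=t$ is real.

A real stable polynomial $1+Av_1+Bv_2+Cv_1v_2$ has $C\le AB$. Otherwise its zero $v_2=-(1+Av_1)/(B+Cv_1)$ would lie in $\HH$ for $v_1\in\HH$. Hence
\[
    \gamma_{13}\gamma_{23}\,t^2-\tau t+\gamma_{12}\ge0\qquad(t\in\mathbb R).
\]
Taking $t=0$ gives $\gamma_{12}\ge0$, and the discriminant gives $\tau^2\le4\gamma_{12}\gamma_{13}\gamma_{23}$.
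\end{proof}

The ingredients of this proof are familiar. The first step is due to \citet{ls}, and the quadratic in $t$ is a Rayleigh difference; see \citet{branden} and \citet{ww}. For $i=j=k$, \eqref{tri} is the self-concordance inequality for hyperbolic barriers \citep{guler}. What matters below is that the right side of \eqref{tri} is a product around a triangle, so that summation over $k$ produces a matrix product.

\subsection{A zero-free region for stable polynomials}

\begin{prop}\label{gersh}
Let $f$ be real stable with $f(0)\ne0$, and let $K_f$ be the matrix with entries $\sqrt{c_{ij}(0)}$. Let $x\in\mathbb R^m$ and $D=\diag(|x_1|,\dots,|x_m|)$. If the spectral radius of $K_fD$ is less than $1$, then $f(x)\ne0$.
\end{prop}

\begin{proof}
Choose $r<1$ larger than the spectral radius, and put $v=\sum_{\ell\ge0}(K_fD/r)^\ell\mathbf 1$. All entries of $v$ are positive, and $K_fDv\le rv$ entrywise.

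Suppose that $t\mapsto f(tx)$ has a zero in $(0,1]$, and let $T$ be the first one. For $0\le t<T$ put $K_{ij}(t)=\sqrt{c_{ij}(tx)}$. By \eqref{tri},
\[
    \Bigl|\frac{d}{dt}\sqrt{c_{ij}(tx)+\varepsilon}\,\Bigr|
    \le\sum_kK_{ik}(t)\,|x_k|\,K_{kj}(t)\qquad(\varepsilon>0).
\]
Integrating and letting $\varepsilon\to0$, we obtain the entrywise inequality
\begin{equation}\label{riccati}
    K(t)\le K_f+\int_0^tK(u)DK(u)\,du .
\end{equation}
Let $\rho(t)=\max_i\,(K(t)Dv)_i/v_i$. Applying \eqref{riccati} to the vector $Dv$ gives
\[
    \rho(t)\le y(t):=r+\int_0^t\rho(u)^2\,du .
\]
Thus $y'\le y^2$, and so $\rho(t)\le r/(1-rt)\le r/(1-r)$ on $[0,T)$.

By the definition of $\rho$ and the symmetry of $K(t)$, we have $K_{ij}|x_j|\le\rho v_i/v_j$ and $K_{ij}|x_i|\le\rho v_j/v_i$. Therefore
\[
    \Bigl|\frac{d^2}{dt^2}\log|f(tx)|\Bigr|
    \le\sum_{i,j}|x_ix_j|K_{ij}(t)^2\le\frac{m^2r^2}{(1-r)^2}.
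\]
So $\log|f(tx)|$ is bounded on $[0,T)$, which contradicts $f(Tx)=0$.
\end{proof}

Following logarithmic derivatives while the variables move is also the idea of the barrier method of \citet{mss}. That method works at points lying above all the zeros. Here the starting point may have zeros on both sides.

\subsection{Proof of Theorem~\ref{main}}

\paragraph{Zero-free region}
By \eqref{hess} and Lemma~\ref{third}, the covariances are nonnegative and $0\le K_{f_n}\le K$ entrywise. Hence $\|K_{f_n}\|\le R$, and Proposition~\ref{gersh} shows that $f_n$ has no zero in the real cube $(-1/R,1/R)^m$. It has none in $\HH^m$ or $(-\HH)^m$ either. In particular $f_n(t,\dots,t)\ne0$ in the disc $|t|<1/R$, and Hurwitz's theorem gives \eqref{gap}.

Now let $\max_j|z_j|<1/(4R)$, and choose $a$ with $2\max_j|z_j|<a<1/(2R)$. As in the proof of the edge-of-the-wedge theorem, consider the analytic discs
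\[
    w_j(\zeta)=a\zeta+\theta\,(z_j+\overline{z_j}\zeta^2)
    \qquad(|\zeta|\le1,\ 0\le\theta\le1).
\]
For $|\zeta|=1$ we have $w_j(\zeta)=\zeta\,\bigl(a+2\theta\Re(z_j\overline\zeta)\bigr)$, and the second factor lies in $(0,1/R)$. Thus $w(\zeta)$ belongs to $\HH^m$, to $(-\HH)^m$ or to the cube, and $f_n(w(\zeta))\ne0$. By the argument principle, the number of zeros of $f_n(w(\zeta))$ in $|\zeta|<1$ does not depend on $\theta$. There are none for $\theta=0$. Taking $\theta=1$ and $\zeta=0$ gives $f_n(z)\ne0$, and Hurwitz's theorem applies again.

\paragraph{Unit roots}
If $X_j=\pm1$, then $\E(e^{itS})=(\cos t)^mf_1(\tan t,\dots,\tan t)$. By \eqref{hess}, $\|K_{f_1}\|=R_0$. So a real zero $t$ with $\cos t\ne0$ satisfies $R_0|\tan t|\ge1$. Putting $\phi=2t$ gives \eqref{cot}, which is trivial when $\cos t=0$.

\paragraph{Normal approximation}
By \eqref{prod} and \eqref{gap},
\begin{equation}\label{kurt}
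    3-\E(S/\sigma)^4=\frac{12}{\sigma^4}\sum_k\lambda_k^4\le\frac{6R^2}{\sigma^2}.
\end{equation}
For $|t|\le T:=\sigma/(\sqrt2R)$, the numbers $y_k=\lambda_k^2t^2/\sigma^2$ are at most $1/2$ and sum to $t^2/2$. Since $e^{-y-y^2}\le1-y\le e^{-y}$ on $[0,1/2]$,
\[
    \bigl|\E(e^{itS/\sigma})-e^{-t^2/2}\bigr|
    \le e^{-t^2/2}\sum_ky_k^2\le\frac{R^2t^4}{2\sigma^2}\,e^{-t^2/2}.
\]
The smoothing inequality \citep[\S XVI.3]{feller} then bounds the Kolmogorov distance by
\[
    \frac1\pi\int_{-\infty}^{\infty}\frac{R^2|t|^3}{2\sigma^2}e^{-t^2/2}\,dt
    +\frac{24}{\pi\sqrt{2\pi}\,T}
    \le\frac2\pi\,\frac{R^2}{\sigma^2}+4.32\,\frac R\sigma .
\]
As $R\le\sigma$, this is less than $5R/\sigma$. \qed

\section{Majorization of the zeros}\label{sec-major}

We use the following consequence of the theorem of \citet{hv}, due to \citet{bb}: \emph{every real stable polynomial in two variables equals $\pm\det(xA+yB+C)$ for some real symmetric matrices $A,B,C$ with $A$ and $B$ positive semidefinite.} The use of such representations to transfer matrix inequalities to hyperbolic polynomials goes back to \citet{lpr} and \citet{gurvits}. Two variables suffice here because \eqref{schur} is transitive.

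\subsection{Proof of Theorem~\ref{major}}

For a Lee--Yang variable $Y$ and $a>0$, put
\[
    \Phi_Y(a):=\sum_{k\ge1}\bigl(\lambda_k(Y)-a\bigr)_+ .
\]

\begin{lem}\label{super}
For every Lee--Yang vector, $\Phi_S(a)\ge\sum_j\Phi_{X_j}(a)$.
\end{lem}

\begin{proof}
Since $(X_1+\dots+X_{m-1},X_m)$ is a Lee--Yang vector, induction reduces the claim to $m=2$. Represent $f_n(x,y)$ as above. Then $C$ is invertible, because $f_n(0,0)=1$. Put $W=(A^{1/2}\ \ B^{1/2})$ and $M=-W^{\mathsf T}C^{-1}W$. Since $xA+yB=W\diag(xI,yI)W^{\mathsf T}$, Sylvester's identity gives
\[
    f_n(x,y)=\det\bigl(I-\diag(xI,yI)M\bigr).
\]
Let $M_1,M_2$ be the diagonal blocks of the symmetric matrix $M$. The positive eigenvalues of $M$, $M_1$ and $M_2$ are the reciprocals of the positive zeros of $f_n(t,t)$, $f_n(t,0)$ and $f_n(0,t)$, respectively.

Now $\Tr(M-aI)_+$ is the maximum of $\Tr P(M-aI)$ over all orthogonal projections $P$. Restricting to block-diagonal $P$ gives
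\[
    \Tr(M-aI)_+\ge\Tr(M_1-aI)_++\Tr(M_2-aI)_+ .
\]
Each term is the sum of $(1/t-a)_+$ over the positive zeros $t$ of one of the three polynomials. As $n\to\infty$, these zeros converge with their multiplicities on bounded sets and stay away from $0$. The lemma follows.
\end{proof}

Inequality \eqref{schur} now follows from
\[
    \sum_{k\le r}\lambda_k=\inf_{a>0}\bigl(ra+\Phi_S(a)\bigr)
\]
and the same identity for $(\mu_k)$. Next, $\mu_k=\sum_{r\ge k}(\mu_r-\mu_{r+1})$, so \eqref{schur} gives
\[
    \sum_k\lambda_k\mu_k=\sum_r(\mu_r-\mu_{r+1})\sum_{k\le r}\lambda_k\ge\sum_k\mu_k^2 .
\]
Consequently
\[
    \sum_k(\lambda_k-\mu_k)^2\le\sum_k\lambda_k^2-\sum_k\mu_k^2
    =\frac12\Bigl(\sigma^2-\sum_j\E(X_j^2)\Bigr),
\]
which is \eqref{hw}. \qed

\subsection{Implications for cumulants and limit laws}

Write $\Gamma=\sum_{i<j}\Cov(X_i,X_j)$, and let $S'$ be a sum of independent copies of the $X_j$. By \eqref{prod}, the even cumulants are $\kappa_{2r}(S)=(-1)^{r-1}\frac{(2r)!}{r}\sum_k\lambda_k^{2r}$.

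\begin{cor}
For every $r\ge1$,
\[
    0\le|\kappa_{2r}(S)|^{1/(2r)}-|\kappa_{2r}(S')|^{1/(2r)}
    \le\Bigl(\frac{(2r)!}r\Bigr)^{1/(2r)}\sqrt\Gamma .
\]
Along any sequence of Lee--Yang vectors with $\Gamma=o(\sigma^2)$, the variables $S/\sigma$ and $S'/\sigma$ have the same limit laws, normal or not.
\end{cor}

\begin{proof}
For the lower bound, integrate Lemma~\ref{super} against $a^{2r-2}\,da$. The upper bound follows from Minkowski's inequality and $\|\lambda-\mu\|_{2r}\le\|\lambda-\mu\|_2\le\sqrt\Gamma$. For real $s$,
\[
    \bigl|\log\E(e^{sS/\sigma})-\log\E(e^{sS'/\sigma})\bigr|
    \le\frac{s^2}{\sigma^2}\sum_k|\lambda_k^2-\mu_k^2|
    \le s^2\,\frac{\sqrt{2\Gamma}}{\sigma}.
\]
Both moment generating functions are at most $e^{s^2/2}$, so their pointwise convergence is equivalent to convergence in distribution.
\end{proof}

\section{Applications. I. Stationary fields}\label{sec-fields}

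\subsection{Proof of Theorem~\ref{fields}}

\paragraph{Asymptotic normality}
Let $R_L$ be the value of $R$ for the cube of side $L$, so that $R_L\le\sum_{|x|<L}\sqrt{G(x)}$. Split this sum at $|x|=\varepsilon L$. By the Cauchy--Schwarz inequality,
\[
    R_L\le\sqrt{(2\varepsilon L+1)^d\,U(\varepsilon L)}
    +\sqrt{(2L)^d\bigl(U(L)-U(\varepsilon L)\bigr)} .
\]
Also
\[
    \sigma_L^2=\sum_xG(x)\prod_{1\le i\le d}(L-|x_i|)_+\ge(L/2)^d\,U(L/2).
\]
Slow variation gives $\limsup R_L/\sigma_L\le(4\varepsilon)^{d/2}$ for every $\varepsilon\in(0,1)$, and \eqref{be} applies.

\paragraph{Limiting zeros}
Let $\nu_L=L^{-d}\sum_k\delta_{\lambda_k(S_L)}$ and $\Phi_L=L^{-d}\Phi_{S_L}$. A cube of side $L$ contains $\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$. Lemma~\ref{super} therefore gives $\liminf_L\Phi_L\ge\Phi_\ell$ for each $\ell$. Hence $\Phi_L$ converges pointwise to $\Phi:=\sup_\ell\Phi_\ell$. We also have
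\[
    \int_0^\infty\Phi_L(a)\,da=\frac{\sigma_L^2}{4L^d}\longrightarrow\frac\chi4 .
\]
Fatou's lemma and $\Phi_L\le\Phi$ show that $\int_0^\infty\Phi=\chi/4$.

Thus $\Phi$ is convex, nonincreasing and integrable, and so $\Phi(a)=\int(u-a)_+\,d\nu(u)$ with $\nu=\Phi''$. The measures $\nu_L=\Phi_L''$ converge vaguely to $\nu$, and $\int u^2\,d\nu=\chi/2$.

The function $g(u)=\log(1+s^2u^2)$ satisfies $g(0)=g'(0)=0$ and $|g''|\le2s^2$. By dominated convergence,
\[
    \int g\,d\nu_L=\int_0^\infty g''\,\Phi_L
    \longrightarrow\int_0^\infty g''\,\Phi=\int g\,d\nu ,
\]
which is \eqref{pressure}. Since $\int u^2\,d\nu<\infty$, the function $p$ is finite and differentiable on $\mathbb R$. The G\"artner--Ellis theorem gives the large deviation principle.

The inequality $\Phi_L\le\Phi$ gives $\lambda_1(S_L)\le\lambda_*$. If $a<\lambda_*$, then $\Phi_L(a)\to\Phi(a)>0$, so $\lambda_1(S_L)>a$ for large $L$. Thus $\lambda_1(S_L)\to\lambda_*$.

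By monotone convergence, the $r$-th derivative of $y\mapsto p(\sqrt y)$ tends to
\[
    (-1)^{r-1}(r-1)!\int u^{2r}\,d\nu(u)
\]
as $y\downarrow0$. Since $(\int u^{2r}d\nu)^{1/(2r)}\to\lambda_*$, the function $p$ cannot be analytic in a disc about $0$ of radius larger than $1/\lambda_*$. By \eqref{pressure} it is analytic in $|s|<1/\lambda_*$.

\paragraph{Analyticity}
If $\sqrt G$ is summable, then so is $G$. By \eqref{gap}, $\lambda_1(S_L)\le\sum_x\sqrt{G(x)}$ for all $L$, and \eqref{edge} follows. \qed

\subsection{A hyperscaling inequality}

Fix $b>d$, and let $\xi=\max\{1,(\chi^{-1}\sum_x|x|^bG(x))^{1/b}\}$ be the correlation length of order $b$.

\begin{cor}
There is a constant $C$, depending only on $b$ and $d$, such that every stationary Lee--Yang field with finite $\chi$ and $\xi$ satisfies $\lambda_*^2\le C\chi\xi^d$. Consequently
\[
    L^{-d}|\kappa_{2r}(S_L)|\le(2r-1)!\,\chi\,(C\chi\xi^d)^{r-1}\qquad(r,L\ge1).
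\]
\end{cor}

\begin{proof}
Put $w(x)=1+(|x|/\xi)^b$. Then $\sum_xG(x)w(x)\le2\chi$ and $\sum_x1/w(x)=O(\xi^d)$. Apply the Cauchy--Schwarz inequality to \eqref{edge}. For the cumulants, use $\sum_k\lambda_k^{2r}\le\lambda_*^{2r-2}\sigma_L^2/2$.
\end{proof}

\subsection{Optimality of the exponents}

Let $d=1$ and $\alpha>0$. For $k\ge1$ let $(\eta^{(k)}_x)_{x\in\mathbb Z}$ be independent stationary symmetric $\pm1$ Markov chains with covariances $\exp(-2^{-k}|x|)$. They are ferromagnetic Ising chains, so
\[
    X_x:=\sum_{k\ge1}2^{-\alpha k/2}\,\eta^{(k)}_x
\]
is a bounded stationary Lee--Yang field. Its covariance is
\[
    G(x)=\sum_{k\ge1}2^{-\alpha k}\exp(-2^{-k}|x|)\asymp(1+|x|)^{-\alpha}.
\]

Take $L=2^k$ and $Y=\eta_1^{(k)}+\dots+\eta_L^{(k)}$. The chain changes sign at each step with probability at most $1/(2L)$, so $|Y|=L$ with probability greater than $1/2$. Hence $\E\cos(\pi Y/L)<0$, and $\lambda_1(Y)>L/\pi$. Since $L^{-\alpha/2}Y$ is an independent summand of $S_L$,
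\[
    \lambda_1(S_L)>L^{1-\alpha/2}/\pi .
\]
For $\alpha<2$ the zeros therefore approach the origin. For $\alpha<1$ we have $\sigma_L^2\asymp L^{2-\alpha}$, so by \eqref{kurt} the fourth normalized moment stays away from $3$. The bound $\E(e^{sS_L/\sigma_L})\le e^{s^2/2}$ then excludes a normal limit.

\section{Applications. II. Spin systems and real roots}\label{sec-models}

\subsection{Classical ferromagnets}

\paragraph{The Ising model}
By the Lee--Yang theorem and \eqref{cot}, the partition function of any finite Ising ferromagnet does not vanish at a uniform field $h$ (with $\beta$ absorbed into $h$) when
\begin{equation}\label{ising}
    |h|<\arctan\Bigl(1\Big/\max_x\sum_{y\ne x}\sqrt{\Cov(X_x,X_y)}\Bigr).
\end{equation}
Here the covariances are taken at zero field. For the nearest-neighbor model on $\mathbb Z^d$ at $\beta<\beta_c$, with free boundary conditions, they decay exponentially, uniformly in the volume \citep{abf}. So \eqref{ising} gives a short proof, with an explicit radius, of the analyticity at $h=0$ established by \citet{ott}.

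\paragraph{The chain}
Here $G(x)=v^{|x|}$ with $v=\tanh\beta$, so $R_0\le2\sqrt v/(1-\sqrt v)$. The edge of the limiting zeros is at $\sin(\phi/2)=e^{-2\beta}$ \citep{ly}, that is, at $\cot(\phi/2)=2\sqrt v/(1-v)$. The two values differ by the factor $1+\sqrt v$.

\paragraph{The square lattice}
Let $\beta<\beta_c$, and suppose that the decay rate $\mathfrak m$ of $G$ along an axis is at most $1$. By reflection positivity, $e^{\mathfrak mn}G(ne_1)$ is nonincreasing in $n$. By Griffiths' inequality $G(ne_1)$ is at most its critical value, which is $O(n^{-1/4})$ \citep{mw}. Finally $G(x)\le G(|x|e_1)$ \citep{mms}. Comparing $n$ with $\lfloor n/2\rfloor$, we get
\[
    G(x)=O\bigl(|x|^{-1/4}e^{-\mathfrak m|x|/2}\bigr),
    \qquad\sum_{x\ne0}\sqrt{G(x)}=O(\mathfrak m^{-15/8}).
\]
Thus \eqref{ising} gives a zero-free disc of radius $c\,\mathfrak m^{15/8}$. For a treatment specific to this model, see \citet{bcs}.

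\paragraph{Vector spins}
\citet[Theorem 1.1]{liu} proved that the partition function of the $O(N)$ ferromagnet on any finite graph has no zeros when the fields satisfy $\Re H_x^1>\|\Im H_x^\perp\|_2$ at every site. So for every $N$ the first components of the spins form a Lee--Yang vector. Theorem~\ref{fields} therefore applies to every infinite-volume limit of zero-field periodic states. For finite-range interactions, boundary conditions change the logarithm of the partition function by $O(L^{d-1})$, so $p(s)$ is the pressure at field $s$ minus the pressure at field $0$. Hence \emph{at any temperature where the pressure is singular at zero field, $\sum_x\sqrt{G(x)}=\infty$ in every such state}. No Griffiths inequality is needed.

\subsection{Quantum Heisenberg models}

Proposition~\ref{gersh} does not require a probability measure. Let $\tau^1_x,\tau^2_x,\tau^3_x$ be the Pauli matrices at the sites of a finite set, and let
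\[
    H=-\sum_{x<y}\sum_{1\le a\le3}J^a_{xy}\tau_x^a\tau_y^a,
    \qquad J^3_{xy}\ge\max\bigl(|J^1_{xy}|,|J^2_{xy}|\bigr).
\]
This includes the Heisenberg ferromagnet. After a rotation of one sublattice it also includes the bipartite antiferromagnet, for which the field below is staggered. Put
\[
    C_{xy}(u)=\frac{\Tr\bigl(e^{-(\beta-u)H}\tau_x^3e^{-uH}\tau_y^3\bigr)}{\Tr e^{-\beta H}}
    \qquad(0\le u\le\beta).
\]

\begin{cor}
The functions $C_{xy}$ are nonnegative, and $\Tr\exp\bigl(-\beta H+\beta h\sum_x\tau^3_x\bigr)\ne0$ whenever
\[
    |h|\,\max_x\sum_y\int_0^\beta\sqrt{C_{xy}(u)}\,du<1 .
\]
\end{cor}

\begin{proof}
The contraction argument of \citet{asano} and \citet{sf} proves the Lee--Yang theorem for $H$ with an independent field at each site and each factor of the Trotter product. In our notation it states that
\[
    f(z)=\frac1{\Tr e^{-\beta H}}\,
    \Tr\prod_{0\le k<n}\Bigl(e^{-\beta H/n}\prod_x(1-iz_{x,k}\tau_x^3)\Bigr)
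\]
is stable. This polynomial is even by spin-flip symmetry, and hence real, since $H$ is a real matrix.

At the origin the diagonal entries $c_{(x,k),(x,k)}$ vanish. The other entries are $c_{(x,k),(y,l)}=C_{xy}(\beta j/n)$, where $0\le j<n$ and $j\equiv l-k\pmod n$. Lemma~\ref{third} and continuity give $C_{xy}\ge0$.

Set all variables equal to $i\beta h/n$. By stability and Proposition~\ref{gersh}, the result does not vanish when
\[
    |h|\,\max_x\sum_y\frac\beta n\sum_{0\le j<n}\sqrt{C_{xy}(\beta j/n)}<1 .
\]
Let $n\to\infty$, and use the Trotter formula and Hurwitz's theorem.
\end{proof}

\subsection{Polynomials with only real roots}

Let $\xi_1,\dots,\xi_m$ be $\{0,1\}$-valued with means $p_1,\dots,p_m$, and suppose that $Q(z)=\E\prod_jz_j^{\xi_j}$ is stable. These are the strongly Rayleigh measures of \citet{bbl}. The sum of the $\xi_j$ is distributed as a sum of independent Bernoulli variables with some parameters $\pi_1,\dots,\pi_m$. For a determinantal measure the $\pi_k$ are the eigenvalues of its kernel; \citet{ab} develop this analogy in general. Gershgorin's theorem holds even when there is no kernel.

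\begin{cor}
For every $k$ there is an $i$ such that
\[
    |\pi_k-p_i|\le\sum_{j\ne i}\sqrt{|\Cov(\xi_i,\xi_j)|}.
\]
\end{cor}

\begin{proof}
The polynomial
\[
    f(v)=\E\prod_j\bigl(1+v_j(\xi_j-p_j)\bigr)
    =Q\Bigl(\Bigl(1+\frac{v_j}{1-p_jv_j}\Bigr)_{j}\Bigr)\prod_j(1-p_jv_j)
\]
is real stable. The matrix $K_f$ has zero diagonal, and its other entries are $\sqrt{|\Cov(\xi_i,\xi_j)|}$.

We may assume that $\pi_k$ differs from every $p_j$. Put $v_j=1/(p_j-\pi_k)$. Then $f(v)$ is a multiple of $\E\prod_j(\xi_j-\pi_k)$. This expectation depends only on the law of the sum, so it equals $\prod_j(\pi_j-\pi_k)=0$. By Proposition~\ref{gersh}, the spectral radius of $K_f\diag(|v_j|)$ is at least $1$. Its transpose therefore has a row sum that is at least $1$.
\end{proof}

\section*{Appendix. Approximation by stable polynomials}

We prove Lemma~\ref{jensen}. Convergence follows from the boundedness of $X$, and the coefficients are real by symmetry. For stability we use a classical theorem \citep[Chapters VII and VIII]{levin}: \emph{if an entire function of exponential type has no zeros in $\HH$, and its type along the positive imaginary axis is at least its type along the negative one, then it is a locally uniform limit of polynomials without zeros in $\HH$.}

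\paragraph{One variable}
Let $g(z)=\int e^{izu}\,d\omega(u)$, where $\omega$ is a complex measure whose support has convex hull $[-b,b]$. Suppose that $g$ has no zeros in $\HH$. We claim that
\[
    J_ng(z):=\sum_{0\le k\le n}\binom nkg^{(k)}(0)\Bigl(\frac zn\Bigr)^k
    =\int\Bigl(1+\frac{izu}n\Bigr)^nd\omega(u)
\]
has no zeros in $\HH$ or vanishes identically.

By the Paley--Wiener theorem, both types of $g$ equal $b$. By the theorem just quoted and Hurwitz's theorem, it is enough to prove the claim with $g$ replaced by a polynomial $P(z)=\prod_j(z-\zeta_j)$ with all $\Im\zeta_j\le0$.

If a nonconstant polynomial $q$ has no zeros in $-\HH$, then $\Im(q'/q)>0$ there, so $q'-\zeta_jq$ has none either. Hence $P(d/dw)\,w^n$ has no zeros in $-\HH$ or vanishes identically. This polynomial equals $w^nJ_nP(n/w)$, which proves the claim.

\paragraph{Several variables}
For $0\le j\le m$ put
\[
    F_j(z)=\E\Bigl(\prod_{k\le j}\Bigl(1+\frac{iz_kX_k}n\Bigr)^n\prod_{k>j}e^{iz_kX_k}\Bigr).
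\]
Then $F_0$ has no zeros in $\HH^m$, and $F_m=f_n$. Suppose that $F_{j-1}$ has no zeros in $\HH^m$, and write $z'$ for the variables other than $z_j$.

As a function of $z_j$, $F_{j-1}$ is the Fourier transform of a complex measure $\omega_{z'}$ on $[-b,b]$, where $b$ is the essential supremum of $X_j$. For each integer $\ell\ge1$, the masses $\omega_{z'}((b-1/\ell,b])$ and $\omega_{z'}([-b,-b+1/\ell))$ are entire in $z'$ and positive at $z'=0$. So for almost every $z'\in\HH^{m-1}$ none of them vanishes, and the support of $\omega_{z'}$ has convex hull $[-b,b]$.

For these $z'$, the one-variable claim shows that $z_j\mapsto F_j(z)$ has no zeros in $\HH$ or vanishes identically. By Hurwitz's theorem the same alternative holds for every $z'\in\HH^{m-1}$.

It remains to exclude the second case. At $z_j=0$ the functions $F_j$ and $F_{j-1}$ agree. Their common value is an entire function of $z'$ that equals $1$ at the origin, and it is a limit of functions without zeros in $\HH^{m-1}$. It therefore has no zeros there. So $F_j$ has no zeros in $\HH^m$, and the lemma follows by induction. \qed

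\end{document}
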